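\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KP}{\mathsf{KP}}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Dil}{\mathsf{Dil}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ttL}{\mathtt{L}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Lt}{\mathrm{Lt}}
\newcommand{\dotin}{\mathrel{\dot\in}}
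\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\Mem}{Mem}
\DeclareMathOperator{\ran}{ran}

\title{The proof-theoretic dilator of $\KP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon recast the operator-controlled analysis of $\KP$ in terms of dilators, but left the proof-theoretic dilator of $\KP$ undetermined for want of a functorial boundedness theorem. We prove such a theorem. We use it to show that the proof-theoretic dilator of $\KP$ is the sum of the Veblen dilators $X\mapsto\varphi_\lambda(X+1)$, where $\lambda$ runs through a sequence cofinal in the Bachmann--Howard ordinal. The relativized Bachmann--Howard dilator is strictly larger. We show that it is the proof-theoretic dilator of bar induction, and also the least bound for the recursive dilators that $\KP$ proves to be well-founded on ordinals.
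\end{abstract}

\maketitle

\section{Introduction}

Ordinal analysis measures a theory by the recursive orders that it proves to be well-founded, and in this way it describes the $\Pi^1_1$-theorems of the theory. Girard's dilators \cite{Girard} play the corresponding role for $\Pi^1_2$-sentences. Aguilera and Pakhomov \cite{AP} made this into an invariant. The \emph{proof-theoretic dilator} $|T|_{\Pi^1_2}$ of a $\Pi^1_2$-sound theory $T$ is the least dilator, under natural embeddings, into which every recursive $T$-provable dilator embeds. It always exists, but it has rarely been computed. Aguilera and Pakhomov have announced the value $\varepsilon^+$ for $\ACA_0$ (see \cite[\S1]{Jeon25}; we have not seen the proof). Pakhomov and Walsh \cite{PW} computed a pointwise version, which is a function on countable ordinals, for iterated $\omega$-model reflection. We know of no computation of $|T|_{\Pi^1_2}$ for an impredicative theory.

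The closest earlier work is Jeon's analysis of Kripke--Platek set theory with Infinity, $\KP$ \cite{Jeon26}. His Functorial Collapsing theorem bounds the heights of collapsed derivations by a relativized Bachmann--Howard construction, and it gives a new proof of Girard's pointwise bound for $\Sigma_1$-functions on $L_{\omega_1^{\mathrm{CK}}}$. Earlier, Cook and Rathjen \cite{CR} had obtained sharp pointwise bounds for the provably total set functions of $\KP$. Neither result produces natural embeddings. Jeon points out that his analysis stops short of $|\KP|_{\Pi^1_2}$ because a functorial boundedness theorem is missing. The difficulty is that Gentzen's boundedness argument embeds each order $D(\alpha)$ by means of an enumeration of it, and the resulting maps do not commute with embeddings between well-orders.

The present paper supplies the missing theorem and determines $|\KP|_{\Pi^1_2}$. Let $\sB(X)$ be the Bachmann--Howard notation system with constants from $X$. It is the union of initial segments $\sB_n(X)$, and the orders $\lambda_n=\sB_n(\varnothing)$ are cofinal in the Bachmann--Howard ordinal $\BH$. Put
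\[
\sV_n(X)=\varphi_{\lambda_n}(X+1),\qquad \sV=\sum_{n<\omega}\sV_n .
\]
Precise definitions are in Section~\ref{sec:prelim}. We write $\equiv$ for bi-embeddability.

\begin{theorem}\label{thm:KP}
$\KP$ proves that each $\sV_n$ is a dilator. Every recursive predilator that $\KP$ proves to be a dilator embeds into some $\sV_n$. Hence $|\KP|_{\Pi^1_2}\equiv\sV$.
\end{theorem}

Thus the answer is not the dilator $\sB$ that functorial collapsing suggests. The reason is that $\KP$ cannot prove that every well-order is isomorphic to an ordinal. If we ask about ordinals only, or pass to the theory $\BI$ of bar induction, then $\sB$ is the exact answer.

\begin{theorem}\label{thm:BI}
For a recursive predilator $D$, each of the following implies the next.
\begin{enumerate}
\item $\BI$ proves that $D$ is a dilator.
\item $\KP$ proves that $D$ is a predilator and that $D(\alpha)$ is well-founded for every ordinal $\alpha$.
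\item $D$ embeds into some $\sB_n$.
\end{enumerate}
Each $\sB_n$ satisfies \textup{(1)}, and $\KP$ proves that $\sB_n(\alpha)$ is isomorphic to an ordinal for every ordinal $\alpha$. Hence $|\BI|_{\Pi^1_2}\equiv\sB$, and $\sB$ is the least dilator into which every $D$ as in \textup{(2)} embeds.
\end{theorem}

The main tool is Theorem~\ref{thm:bdd}. Suppose that, for each countable $\alpha$ separately, the finite descending sequences in $D(\omega\cdot(1+\alpha))$ can be ranked by terms of $E(\alpha)$ that use only parameters occurring in the sequence. Then $D$ embeds naturally into an exponential of $E$. No coherence between different $\alpha$ is assumed. An operator can enforce exactly this restriction on parameters, so we can use ordinary well-founded derivations, and we need no coinduction. The two theorems then come from one proof system. For Theorem~\ref{thm:KP} we collapse first and introduce induction along $\alpha$ afterwards. For Theorem~\ref{thm:BI} we do these steps in the opposite order.

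Sections~\ref{sec:system}--\ref{sec:collapse} adapt Buchholz's operator-controlled derivations \cite{Buchholz}, as relativized in \cite{CR}, by adding a rule for a hypothetical descending sequence. Supports of ordinal terms are also tracked in Freund's analysis \cite{Freund19}, and our shapes are related to Jeon's template orders. The well-ordering proofs follow Gentzen and Sch\"utte. We work in $\mathsf{ZFC}$. We do not show that the embeddings are recursive, and we claim no conservation result over a weak base theory.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation for dilators and for the two notation systems. The axioms of $\KP$ are Extensionality, Pairing, Union, Infinity, $\Delta_0$-Separation, $\Delta_0$-Collection, and Set Induction for all formulas. The theory $\BI$ is $\ACA_0$ with transfinite induction for all formulas along every well-founded relation. ``Well-founded'' always means that there is no infinite descending sequence.

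\subsection{Dilators}
A \emph{predilator} is a functor $D$ on linear orders with natural finite supports $\supp\colon D(X)\to[X]^{<\omega}$, such that the range of $D(f)$ consists of the elements with support in $\ran f$. For $X\subseteq Y$ we regard $D(X)$ as a suborder of $D(Y)$. A \emph{dilator} is a predilator that preserves well-foundedness.

Every $t\in D(X)$ has a unique form $\mathsf s(x_0,\dots,x_{k-1})$, where $\mathsf s$ belongs to the \emph{trace} of $D$ and $x_0<\dots<x_{k-1}$ lists $\supp t$. The comparison of two elements depends only on their trace elements and on the relative order of their parameters. We call $D$ countable if its trace is countable. An \emph{embedding} of $D$ into $E$ is a natural family of order embeddings $D(X)\to E(X)$. It suffices to define it on well-orders.

\begin{fact}[{Girard \cite[Theorem 3.2.4]{Girard}; see also \cite[Proposition 2.7]{Freund24}}]\label{fact:priority}
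For each $k$-ary trace element $\mathsf s$ of a dilator there is a permutation $\pi$ of $k$ such that $\mathsf s(\vec x)<\mathsf s(\vec y)$ holds iff $(x_{\pi(0)},\dots,x_{\pi(k-1)})$ lexicographically precedes $(y_{\pi(0)},\dots,y_{\pi(k-1)})$.
\end{fact}

For a recursive predilator $D$, let $\Dil(D)$ be the $\Pi^1_2$-sentence which says that $D$ is a predilator and that $D(X)$ is well-founded for every well-order $X$ on a subset of $\omega$. We call $D$ \emph{$T$-provable} if $T\vdash\Dil(D)$. Let $D_0,D_1,\dots$ list the $T$-provable dilators of a $\Pi^1_2$-sound theory $T$. By \cite[\S3]{AP}, the sum $\sum_iD_i$ embeds into every dilator into which all $D_i$ embed. So we may take $|T|_{\Pi^1_2}=\sum_iD_i$.

\begin{lemma}\label{lem:sum}
Suppose that $E_0,E_1,\dots$ are $T$-provable, that $E_n$ embeds into $E_{n+1}$, and that every $T$-provable dilator embeds into some $E_n$. Then $|T|_{\Pi^1_2}\equiv\sum_nE_n$.
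\end{lemma}
\begin{proof}
Choose $n_0<n_1<\cdots$ such that $D_i$ embeds into $E_{n_i}$, and add up the embeddings. Conversely, $E_n$ embeds into infinitely many $D_i$, namely into $E_n+k$ for all $k<\omega$. So the same argument applies.
\end{proof}

\subsection{Veblen dilators}
Let $Y$ be a linear order. We use two standard systems of normal forms over \emph{atoms} $c_y$, $y\in Y$, which are ordered like $Y$.
\begin{itemize}
\item $\bG(Y)$ is generated from $0$ and the atoms by $+$ and the binary Veblen function $\varphi$. The atoms act as strongly critical numbers.
\item For a nonempty well-order $\lambda$, $\varphi_\lambda(Y)$ is generated from $0$ and the atoms by $+$ and the functions $\varphi_\xi$ with $\xi\in\lambda$. The atoms act as common fixed points of these functions. This is the Veblen flower of \cite[\S2.3]{Jeon26}.
\end{itemize}
Both are dilators, and the support of a term is given by its atoms. If $Y$ is an ordinal, the terms denote exactly the ordinals below $\Gamma_Y$, respectively $\varphi_\lambda(Y)$. Here $c_y$ denotes $\Gamma_y$, respectively $\varphi_\lambda(y)$.

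The operations $+$ and $\varphi_\xi$, including $\omega^a=\varphi_0(a)$, are total on terms, are natural in $Y$, and create no new atoms. A term is less than an atom iff all its atoms are. If $\lambda$ is an initial segment of $\lambda'$, then $\varphi_\lambda(Y)$ is a suborder of $\varphi_{\lambda'}(Y)$. We write $\#$ for the natural sum, and we put $\omega_0(a)=a$ and $\omega_{n+1}(a)=\omega^{\omega_n(a)}$.

\subsection{The Bachmann--Howard dilator}
We use the usual notation system for $\BH$ with additional constants; compare \cite[\S2]{CR}. For a linear order $X$, define simultaneously an order $\Psi(X)$ and
\[
\sO(X)=\bG\bigl(X+\Psi(X)+\{\Omega\}\bigr).
\]
We write the atoms as $c_x$, $\psi\sigma$ and $\Omega$. For $a\in\sO(X)$, let $K(a)$ be the finite set of all $\tau$ such that $\psi\tau$ occurs in $a$ at any depth. The elements of $\Psi(X)$ are the symbols $\psi\sigma$ with
\[
\sigma\in\sO(X),\qquad \sigma<\varepsilon_{\Omega+1},\qquad K(\sigma)<\sigma .
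\]
They are ordered by $\psi\sigma<\psi\tau\iff\sigma<\tau$. Here $K(\sigma)<\sigma$ means that all elements of $K(\sigma)$ are below $\sigma$.

This defines a recursive predilator, where $\supp a$ is the set of all $x$ such that $c_x$ occurs in $a$ at any depth. Put $b_n=\psi(\omega_n(\Omega+1))$, and let
\[
\sB_n(X)=\{a\in\sO(X)\mid a<b_n\},\qquad \sB(X)=\{a\in \sO(X)\mid a<\Omega\}=\bigcup_n\sB_n(X).
\]
Each $\sB_n(X)$ contains $\psi0$ and is closed under $+$ and $\varphi$. The order type of $\sB(\varnothing)$ is $\BH$. We have $\sB\equiv\sum_n\sB_n$. In one direction, send $a$ to its copy in the first $\sB_n(X)$ containing it. In the other, send $a$ in the $n$-th summand to $b_n+a$.

\begin{lemma}\label{lem:K}
Let $a,a'<\Omega$ be terms.
\begin{enumerate}
\item If $\psi\sigma$ is a term, then $a<\psi\sigma$ iff $K(a)<\sigma$.
\item If $a\le a'$ and $K(a')\le\eta$, then $K(a)\le\eta$.
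\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $a<\psi\sigma$ iff $\tau<\sigma$ for each atom $\psi\tau$ of $a$. Now use $K(\tau)<\tau$.

(2) If $\tau\in K(a)$, then $\psi\tau\le a\le a'$ by (1). By (1) again, some element of $K(a')$ is at least $\tau$.
\end{proof}

\section{Well-ordering proofs}

In this section we prove the lower bounds. Both arguments are classical; see \cite{Pohlers,Schutte}. For the first compare \cite[\S5]{CR}, and for the second compare \cite{MM}.

\begin{proposition}\label{prop:woB}
For each $n$, $\BI$ proves $\Dil(\sB_n)$, and $\KP$ proves that $\sB_n(X)$ is isomorphic to an ordinal for every ordinal $X$.
\end{proposition}
\begin{proof}
In $\BI$, let $X$ be a well-order, and let $\Acc$ be the class of all $a<\Omega$ whose predecessors are well-ordered. In $\KP$, let $X$ be an ordinal, and let $\Acc$ be the class of all $a<\Omega$ whose predecessors are isomorphic to an ordinal. In both cases $\Acc$ is an initial segment, and it contains any $a<\Omega$ all of whose predecessors it contains. In $\KP$ this uses $\Sigma$-Replacement. Moreover, induction for all formulas is available along $\Acc$ and along $X$.

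$\Acc$ is closed under $+$, by induction on the second summand. It is closed under $(a,b)\mapsto\varphi_a(b)$, by induction on $a$ and side induction on $b$. Indeed, each term below $\varphi_a(b)$ is generated by $+$ and the functions $\varphi_{a'}$, $a'<a$, from terms that are at most $\max(a,b)$ or have the form $\varphi_a(b')$ with $b'<b$. Induction on $x$ now gives $c_x\in\Acc$.

Let $M$ be the class of all $\sigma<\varepsilon_{\Omega+1}$ whose atoms other than $\Omega$ lie in $\Acc$. Its part below $\Omega$ is $\Acc$, so induction holds along $M$ below $\Omega+1$. For $a\in M$, the elements of $M$ below $\omega^a$ are the Cantor normal forms with exponents in $M$ below $a$. Hence $n+1$ applications of Gentzen's jump give induction for all formulas along $M$ below $\omega_{n+1}(\Omega+1)$.

By this induction on $\sigma$, we show that $\psi\sigma\in\Acc$ whenever $\psi\sigma$ is a term. It suffices to prove $a\in\Acc$ for all $a<\psi\sigma$, which we do by side induction on the length of $a$. By the closure properties above, we need only consider $a=\psi\tau$ with $\tau<\sigma$. The atoms of $\tau$ other than $\Omega$ are shorter than $a$ and smaller than $a$, so they lie in $\Acc$. Thus $\tau\in M$, and the main induction hypothesis applies. Taking $\sigma=\omega_n(\Omega+1)$ gives $b_n\in\Acc$.
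\end{proof}

In particular $\sO(\alpha)$ is a well-order for every ordinal $\alpha$. We identify its elements with ordinals, and then $+$ and $\varphi$ are the usual operations.

\begin{proposition}\label{prop:woV}
For each $n$, $\KP$ proves $\Dil(\sV_n)$.
\end{proposition}
\begin{proof}
Work in $\KP$. By Proposition~\ref{prop:woB} we may treat $\lambda=\lambda_n$ as an ordinal. Let $Y$ be a well-order on a subset of $\omega$, and suppose that $f$ is a descending sequence in $\varphi_\lambda(Y)$. Let $Z\subseteq\omega$ code $Y$ and $f$, and start the hierarchy $L_\gamma(Z)$ with $\HF\cup\{Z\}$.

For a limit ordinal $\gamma$, let $I_\gamma$ be the set of terms $a$ such that every nonempty set in $L_\gamma(Z)$ of terms below $a$ has a least element. This is an initial segment and is closed under $+$. It is also progressive, that is, it contains $a$ if it contains all predecessors of $a$.

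We claim that $I_\gamma$ is closed under $\varphi_\xi$ if $\xi<\lambda$ and $\gamma$ is a nonzero multiple of $\omega^{1+\xi+1}$. We use induction on $\xi$. Let $a\in I_\gamma$, and let $\delta<\gamma$ be a nonzero multiple of $\omega^{1+\xi}$. Then $I_\delta$ is closed under $\varphi_{\xi'}$ for all $\xi'<\xi$. Each term below $\varphi_\xi(b)$ is generated by $+$ and these functions from $0$ and terms $\varphi_\xi(b')$ with $b'<b$. So $\{b\mid\varphi_\xi(b)\in I_\delta\}$ is progressive. This set belongs to $L_\gamma(Z)$, so it contains $a$. Such $\delta$ are cofinal in $\gamma$, and therefore $\varphi_\xi(a)\in I_\gamma$.

Take $\gamma=\omega^{1+\lambda}$. By the claim, the set $\{y\in Y\mid c_y\in I_\gamma\}$ is progressive in $Y$, so it is all of $Y$. Then $I_\gamma$ contains every term, which contradicts $f\in L_\gamma(Z)$. Finally apply this to $Y=X+1$.
\end{proof}

\section{Functorial boundedness}

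In this section we turn separate rank functions, one for each countable ordinal, into a natural embedding. Let $T^D(X)$ be the tree of finite strictly descending sequences in $D(X)$. For $p\in T^D(X)$, let $\supp p$ be the union of the supports of its entries. A \emph{rank function} is a map $R$ from $T^D(X)$ into a linear order such that $R(p')<R(p)$ whenever $p'$ is an immediate successor of $p$.

\begin{definition}
A dilator $E$ \emph{controls} a dilator $D$ if for every countable ordinal $\alpha$ there is a rank function $R\colon T^D(\alpha)\to E(\alpha)$ with $\supp R(p)\subseteq\supp p$ for all $p$.
\end{definition}

\begin{definition}
Let $p=\langle t_0,\dots,t_{n-1}\rangle\in T^D(X)$. Number the elements of $\supp p$ by $0,1,2,\dots$ in order of first appearance in $p$, breaking ties by the order of $X$. Let $e_p$ map each number to its element. Let $L_i$ be the induced order on the numbers used by $t_0,\dots,t_i$, and let $\bar t_i\in D(L_i)$ correspond to $t_i$. The \emph{shape} of $p$ is
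\[
\sh p=\langle (L_i,\bar t_i)\mid i<n\rangle .
\]
Let $S^D$ be the tree of all shapes. For $q\in S^D$, let $L_q$ be the last order in $q$, or $\varnothing$ if $q$ is empty.
\end{definition}

If $D$ is countable or recursive, then so is $S^D$. If $p\subseteq p'$, then $\sh p\subseteq\sh p'$ and $e_p\subseteq e_{p'}$. For each shape $q$ and each embedding $e\colon L_q\to X$ there is a unique $p\in T^D(X)$ with $\sh p=q$ and $e_p=e$.

\begin{lemma}[Uniformization]\label{lem:unif}
Let $D$ and $E$ be countable dilators such that $E$ controls $D$. Then there are rank functions $R_X\colon T^D(X)\to E(X)$ that are natural in $X$.
\end{lemma}
\begin{proof}
Consider pairs $(q,a)$ with $q\in S^D$ and $a\in E(L_q)$. By recursion on $\xi$, put $(q,a)$ into $W_\xi$ if $q$ has an immediate successor $q'$ such that
\[
(q',a')\in\bigcup_{\xi'<\xi}W_{\xi'}\quad\text{for all $a'\in E(L_{q'})$ with $a'<a$.}
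\]
The sets $W_\xi$ increase, and there are countably many pairs. So there is a countable $\delta$ with $W_\delta=\bigcup_{\xi<\delta}W_\xi$. Call this set $W$.

Let $\alpha=\omega^\delta$, and let $R\colon T^D(\alpha)\to E(\alpha)$ witness that $E$ controls $D$. Since $\supp R(p)\subseteq\supp p$, we have $R(p)=E(e_p)(a_p)$ for a unique $a_p\in E(L_{\sh p})$. Call $p$ \emph{$\xi$-spaced} if $\supp p$ cuts $\alpha$ into $|\supp p|+1$ intervals which all have order type at least $\omega^\xi$.

We show by induction on $\xi$ that $(\sh p,a_p)\notin W_\xi$ if $p$ is $(\xi+1)$-spaced. Suppose otherwise, and let $q'$ be a witness. An interval of type at least $\omega^{\xi+1}$ can be cut, by any prescribed finite number of points, into intervals of type at least $\omega^\xi$. Hence $p$ has a $\xi$-spaced immediate successor $p'$ of shape $q'$. From $R(p')<R(p)$ we get $a_{p'}<a_p$, so $(q',a_{p'})\in W_{\xi'}$ for some $\xi'<\xi$. This contradicts the induction hypothesis.

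The empty sequence is $\delta$-spaced, so $(\langle\rangle,a_{\langle\rangle})\notin W$. If $(q,a)\notin W=W_\delta$, then for each immediate successor $q'$ of $q$ there is $a'<a$ with $(q',a')\notin W$. By recursion on the length of $q$, we can therefore choose $\bar R(q)\in E(L_q)$ such that $(q,\bar R(q))\notin W$ and $\bar R(q')<\bar R(q)$ for immediate successors $q'$. Put
\[
R_X(p)=E(e_p)\bigl(\bar R(\sh p)\bigr).
\]
This is a rank function. It is natural because an embedding $f$ preserves shapes and replaces $e_p$ by $f\circ e_p$.
\end{proof}

Let $J(X)=\omega\cdot(1+X)$. We write its elements as pairs $(x,n)$ with $x\in\{\bot\}+X$ and $n\in\omega$, ordered lexicographically. Put
\[
\Lambda(X)=\sum_{N\ge1}J(X)^N+\{\infty\},
\]
where the powers are ordered lexicographically. Order $E(X)\times\Lambda(X)$ lexicographically as well. Let $E^*(X)$ be the set of finite descending sequences in this product, again with the lexicographic order. Thus $E^*$ is a subdilator of $\omega^{\Lambda\cdot E}$.

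\begin{theorem}[Functorial Boundedness]\label{thm:bdd}
Let $D$ and $E$ be countable dilators. If $E$ controls $D\circ J$, then $D$ embeds into $E^*$.
\end{theorem}
\begin{proof}
Let $\mathsf s_0,\mathsf s_1,\dots$ list the trace of $D$ without repetition, and let $k_n$ be the arity of $\mathsf s_n$. Let $X$ be a well-order. We regard $D(X)$ as a suborder of $D(J(X))$ by means of $x\mapsto(x,0)$. For $t\in D(X)$ put
\[
m_n(t)=\min\{u\in D(J(X))\mid u\ge t\text{ and $u$ has the form $\mathsf s_i(\vec y)$ with }i\le n\}.
\]
If this set is empty, or if $n=-1$, put $m_n(t)=\infty$. Then $m_n(t)$ is weakly decreasing in $n$ and weakly increasing in $t$, and it equals $t$ for large $n$.

We first check that $m_n$ is natural. Let $a=\supp t$ and $\mathsf s_i(\vec y)\ge t$. For each $y_j\notin J(a)$, let $x$ be the largest element of $\{\bot\}\cup a$ with $(x,0)<y_j$. Move $y_j$ down into $\{x\}\times\omega$, placing it above $(x,0)$ and above the entries of $\vec y$ that were already there. Keep the moved entries in their original order. The new tuple $\vec y^{\,*}$ lies in $J(a)$, and it has the same position as $\vec y$ relative to the parameters of $t$. So $t\le\mathsf s_i(\vec y^{\,*})$. Also $\mathsf s_i(\vec y^{\,*})\le\mathsf s_i(\vec y)$ by Fact~\ref{fact:priority}. Hence $m_n(t)$ can be computed inside $D(J(a))$. An embedding $f$ maps $J(a)$ isomorphically onto $J(f[a])$, so $m_n$ commutes with $f$.

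Call $n$ a \emph{change} of $t$ if $m_n(t)<m_{n-1}(t)$. In that case $m_n(t)$ has the form $\mathsf s_n(\vec y)$. The values at the changes form a sequence
\[
p(t)=\langle u_0,\dots,u_{l-1}\rangle\in T^{D\circ J}(X),
\]
which depends naturally on $t$.

For $u=\mathsf s_n(\vec y)$, define a label $\ell(u)\in\Lambda(X)$ as follows. Rearrange $\vec y$ by the permutation of Fact~\ref{fact:priority}, and pad it with copies of $(\bot,0)$ to length $\sum_{i\le n}(k_i+1)$. Labels are thus compared first by $n$, and for equal $n$ by the order of $D(J(X))$.

Let $R=R_X$ be the natural rank function for $D\circ J$ given by Lemma~\ref{lem:unif}. Writing $p=p(t)$, define
\[
h(t)=\bigl\langle (R(p{\restriction}0),\ell(u_0)),\ \dots,\ (R(p{\restriction}(l-1)),\ell(u_{l-1})),\ (R(p),\infty)\bigr\rangle .
\]
The first coordinates decrease, so $h(t)\in E^*(X)$. The map $h$ is natural.

It remains to show that $t<t'$ implies $h(t)<h(t')$. Let $n$ be least with $m_n(t)\ne m_n(t')$. Then
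\[
m_n(t)<m_n(t')\le m_{n-1}(t')=m_{n-1}(t),
\]
so $n$ is a change of $t$. The changes below $n$ and their values are the same for $t$ and $t'$. Say there are $j$ of them. Then $h(t)$ and $h(t')$ agree before position $j$, and they have the same first coordinate at position $j$.

The label of $h(t)$ at position $j$ is $\ell(m_n(t))$. If $n$ is a change of $t'$, the label of $h(t')$ there is $\ell(m_n(t'))$, which is larger. Otherwise it comes from a change above $n$, or it is $\infty$, and again it is larger.
\end{proof}

\begin{corollary}\label{cor:bdd}
Let $E$ be $\sV_n$ or $\sB_n$, and let $D$ be a countable dilator. If $E$ controls $D\circ J$, then $D$ embeds into $E$.
\end{corollary}
\begin{proof}
It suffices to embed $E^*$ into $E$. The order $E(X)$ has natural operations $+$ and $a\mapsto\omega^a$. It contains the $\varepsilon$-numbers $c_x$ for $x\in X$, and above them an $\varepsilon$-number $c$ with empty support. In $\sV_n$ we take the top atom for $c$, and in $\sB_n$ we take $\psi0$.

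Embed $J(X)$ below $c$ by $(\bot,i)\mapsto i$ and $(x,i)\mapsto c_x+i$. Then embed $\Lambda(X)$ below $\mu=\omega^{c\cdot\omega+1}$ by
\[
(y_0,\dots,y_{N-1})\mapsto\omega^{c\cdot N+y_0}+\omega^{c\cdot(N-1)+y_1}+\dots+\omega^{c+y_{N-1}},\qquad \infty\mapsto\omega^{c\cdot\omega}.
\]
Next embed $E(X)\times\Lambda(X)$ into $E(X)$ by $(a,\ell)\mapsto\omega^{\mu+a}+\ell$. Finally send a descending sequence $\langle a_0,\dots,a_l\rangle$ to $\omega^{a_0}+\dots+\omega^{a_l}$. All these maps are natural.
\end{proof}

\section{A proof system for \texorpdfstring{$\KP$}{KP} over a branch}\label{sec:system}

In this section we set up an infinitary system whose cut-free refutations are rank functions. Until the end of Section~\ref{sec:collapse}, fix a recursive dilator $D$ and a countable ordinal $\alpha$. Put
\[
S=S^{D\circ J}\subseteq\HF,\qquad T=T^{D\circ J}(\alpha).
\]
The letter $q$ ranges over $S$, and $p$ ranges over $T$.

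\subsection{Operators}
A \emph{setting} consists of an ordinal $\Omega$, ordinals $c_x$ for $x\le\alpha$, and an operator $\cH$ on finite sets $\Theta$ of ordinals. We use three settings.

For $X\in\{\varnothing,\alpha\}$ and finite $\Theta\subseteq\sO(X)$, let $\supp\Theta$ and $K(\Theta)$ be the unions of the sets $\supp a$ and $K(a)$ over $a\in\Theta$. Put $\eta(\Theta)=\max(K(\Theta)\cup\{0\})$ and
\[
\cH^X(\Theta)=\{a\in\sO(X)\mid\supp a\subseteq\supp\Theta\text{ and }K(a)\le\eta(\Theta)\}.
\]
\begin{itemize}
\item[(A)] $\Omega$ is taken from $\sO(\varnothing)$, $\cH=\cH^\varnothing$, and all $c_x$ are $0$.
\item[(B)] $\Omega$ and the constants $c_x$ for $x<\alpha$ are taken from $\sO(\alpha)$, $c_\alpha=\psi0$, and $\cH=\cH^\alpha$.
\item[(C)] $\Omega$ is as in (A). For a given $\lambda=\lambda_n$, we put $c_x=\varphi_\lambda(x)$. The set $\cH(\Theta)$ is the closure of $\lambda\cup\{c_\alpha\}\cup\Theta$ under $+$ and all $\varphi_\xi$ with $\xi<\lambda$.
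\end{itemize}
In each setting, $\cH(\Theta)$ contains $\Theta\cup\{0,c_\alpha\}$ and is closed under $+$ and $a\mapsto\omega^a$. Moreover, $\Theta'\subseteq\cH(\Theta)$ implies $\cH(\Theta')\subseteq\cH(\Theta)$. In (A) and (B), $\cH(\Theta)$ contains $\Omega$ and is closed under $\varphi$. In (C) we will use only sentences without unbounded quantifiers. We write
\[
\cH_p(\Theta)=\cH\bigl(\Theta\cup\{c_x\mid x\in\supp p\}\bigr).
\]

\subsection{Terms and sentences}
Each term $t$ has a level $|t|<\Omega$ and a set $\Mem(t)$ of terms of smaller level. For some terms $t$, each $r\in\Mem(t)$ carries a \emph{guard} $r\dotin t$.
\begin{enumerate}
\item For $a\in\HF$, the term $\check a$ has the rank of $a$ as its level, and $\Mem(\check a)=\{\check b\mid b\in a\}$. There are no guards.
\item The term $\dot G$ has level $\omega$, and $\Mem(\dot G)=\{\check q\mid q\in S\}$. The guard of $\check q$ is a propositional variable $P_q$.
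\item For $\omega\le\gamma<\Omega$, the term $\ttL_\gamma$ has level $\gamma$, and $\Mem(\ttL_\gamma)$ consists of all terms of level below $\gamma$. There are no guards.
\item For $\omega\le\gamma<\Omega$, a $\Delta_0$-formula $F$ of set theory, and terms $\vec s$ of level below $\gamma$, the term $[x\in\ttL_\gamma:F(x,\vec s)]$ has the same level and the same set $\Mem$ as $\ttL_\gamma$. The guard of $r$ is $F(r,\vec s)$.
\end{enumerate}
Whenever a guard is absent, it is to be deleted from any formula or sequent in which we display it.

Sentences are built from $s\in t$, $s\notin t$ and the \emph{literals} $P_q$, $\neg P_q$ by $\land$, $\lor$, and bounded and unbounded quantifiers. Negation is defined by de Morgan's laws. We abbreviate $\forall x\in s\,(x\in t)$ by $s\subseteq t$, and $s\subseteq t\land t\subseteq s$ by $s=t$. A sentence is $\Delta_0$ if it has no unbounded quantifier, and $\Sigma$ if it has no unbounded $\forall$.

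We write $\pa(\cdot)$ for the finite set of levels of all terms and subterms occurring in a term, sentence or sequent. We also put $\pa(0)=\pa(1)=\varnothing$ for the indices $0,1$ below.

The \emph{disjunctive} sentences $A$ and their \emph{components} $A_i$ are as follows.
\[
\begin{array}{lll}
A & \text{indices} & \text{components}\\ \hline
A_0\lor A_1 & i\in\{0,1\} & A_i\\
s\in t & r\in\Mem(t) & r\dotin t\land r=s\\
\exists x\in t\,F(x) & r\in\Mem(t) & r\dotin t\land F(r)\\
\exists x\,F(x) & \text{all terms }r & F(r)
\end{array}
\]
Their negations are \emph{conjunctive}, with $(\neg A)_i=\neg A_i$. Note that $\pa(A_i)\subseteq\pa(A)\cup\pa(i)$.

Ranks are defined by $\rk\neg A=\rk A$, $\rk P_q=1$, and
\begin{align*}
\rk(s\in t)&=\max(\omega^{|s|}+6,\ \omega^{|t|}+1), &
\rk(\exists x\in t\,F(x))&=\max(\omega^{|t|},\ \rk F(\check\varnothing)+2),\\
\rk(A\lor B)&=\max(\rk A,\rk B)+1, &
\rk(\exists x\,F(x))&=\max(\Omega,\ \rk F(\check\varnothing)+1).
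\end{align*}

\begin{lemma}\label{lem:rank}
A $\Delta_0$-sentence has rank $\omega^\ell+n$ for some $n<\omega$, where $\ell$ is the largest level in it, or $0$ if there is none. Every other sentence has rank $\Omega+n$ for some $n<\omega$. The rank is $\Omega$ exactly for $\exists x\,F$ and $\forall x\,F$ with $F$ in $\Delta_0$. We always have $\rk A_i<\rk A$.
\end{lemma}
\begin{proof}
The first three claims follow by induction on the sentence. Induction on $F$ also gives $\rk F(r)\le\max(\rk F(\check\varnothing),\omega^{|r|}+n)$ for some $n$. A direct computation gives $\rk(r=s)=\max(\omega^{|r|}+4,\omega^{|s|}+4,10)$. If $r\in\Mem(t)$, then $\omega^{|t|}$ is a limit ordinal above both $\omega^{|r|}$ and the rank of the guard. The last claim follows by inspecting the four cases.
\end{proof}

\subsection{Derivations}
We say that $p$ \emph{verifies} $P_q$ if $q\subseteq\sh p$, and that $p$ verifies $\neg P_q$ if $q$ and $\sh p$ are incomparable. Verification is preserved when $p$ is extended. If $\lh p\ge\lh q$, then $p$ verifies exactly one of the two literals. A sequent is a finite set of sentences.

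\begin{definition}
The relation $\Theta;p\vdash^a_\rho\Gamma$ is defined by recursion on $a$. It holds if $\{a\}\cup\pa(\Gamma)\subseteq\cH_p(\Theta)$ and one of the following applies. All heights $a'$, $a_i$ of premises must be below $a$.
\begin{itemize}
\item[(Ax)] $p$ verifies a literal in $\Gamma$.
\item[(Ext)] For each immediate successor $p'$ of $p$ in $T$ there is $a'$ with $\Theta;p'\vdash^{a'}_\rho\Gamma$.
\item[($\bigwedge$)] $A\in\Gamma$ is conjunctive, and $\Theta\cup\pa(i);p\vdash^{a_i}_\rho\Gamma,A_i$ for every index $i$.
\item[($\bigvee$)] $A\in\Gamma$ is disjunctive, and $\Theta;p\vdash^{a_0}_\rho\Gamma,A_i$ for an index $i$ with $\pa(i)\subseteq\cH_p(\Theta)$. If $A$ begins with an unbounded quantifier, we also require $|i|<a$.
\item[(Cut)] $\rk C<\rho$, $\ \Theta;p\vdash^{a_0}_\rho\Gamma,C$, and $\Theta;p\vdash^{a_1}_\rho\Gamma,\neg C$.
\item[(Coll)] $\Gamma$ contains $\exists z\,\forall x\in t\,\exists y\in z\,F$ with $F$ in $\Delta_0$, we have $\Omega\le a$, and $\Theta;p\vdash^{a_0}_\rho\Gamma,\forall x\in t\,\exists y\,F$.
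\end{itemize}
\end{definition}

The tree $T$ is well-founded, so (Ext) alone derives the empty sequent in a sufficiently generous setting. What matters is the height of such a derivation and the parameters that it uses.

\begin{lemma}\label{lem:extract}
If $\Theta;\langle\rangle\vdash^a_0\varnothing$, then $T$ has a rank function $R$ with $R(p)\le a$ and $R(p)\in\cH_p(\Theta)$ for all $p$.
\end{lemma}
\begin{proof}
Only (Ext) can yield the empty sequent without a cut. So we may let $R(p)$ be the least $b$ with $\Theta;p\vdash^b_0\varnothing$.
\end{proof}

\section{Predicative results}

In this section we check that the usual transformations of derivations remain valid in the presence of (Ext). We use the first lemma without further mention.

\begin{lemma}[Weakening]
Suppose that $\Theta;p\vdash^a_\rho\Gamma$, that $p\subseteq p'$, $a\le a'$, $\rho\le\rho'$ and $\Gamma\subseteq\Gamma'$, and that $\Theta\cup\{a'\}\cup\pa(\Gamma')\subseteq\cH_{p'}(\Theta')$. Then $\Theta';p'\vdash^{a'}_{\rho'}\Gamma'$.
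\end{lemma}
\begin{proof}
We use induction on $a$. If the last rule is (Ext) and $p'\ne p$, apply the induction hypothesis to the premise at the immediate successor of $p$ that is contained in $p'$. In all other cases, apply it to all premises and repeat the rule.
\end{proof}

\begin{lemma}[Waiting]\label{lem:wait}
Let $\{a\}\cup\pa(\Gamma)\subseteq\cH_p(\Theta)$. If $\Theta;p'\vdash^a_\rho\Gamma$ for all $p'\supseteq p$ of length at least $n$, then $\Theta;p\vdash^{a+n}_\rho\Gamma$.
\end{lemma}
\begin{proof}
Apply (Ext) at most $n$ times.
\end{proof}

\begin{lemma}[Inversion and Persistence]\label{lem:inv}
Suppose that $\Theta;p\vdash^a_\rho\Gamma,A$.
\begin{enumerate}
\item If $A$ is conjunctive, then $\Theta\cup\pa(i);p\vdash^a_\rho\Gamma,A_i$ for every index $i$.
\item If $A$ is a literal and $p$ verifies $\neg A$, then $\Theta;p\vdash^a_\rho\Gamma$.
\item If $A$ is $\forall x\,F$, $\ \omega\le\beta<\Omega$, and $\beta\in\cH_p(\Theta)$, then $\Theta;p\vdash^a_\rho\Gamma,\forall x\in\ttL_\beta\,F$.
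\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $a$. If $A$ is not principal in the last rule, apply the induction hypothesis and repeat the rule. In (2), $A$ is never principal, because no extension of $p$ verifies it. If $A$ is principal in (1), apply the induction hypothesis to the $i$-th premise. If it is principal in (3), apply the induction hypothesis to the premises whose indices have level below $\beta$, and use ($\bigwedge$).
\end{proof}

\begin{lemma}[Reduction]
Let $C$ be disjunctive or of the form $P_q$, with $\rk C\le\rho$ and $\rk C\neq\Omega$. If $\Theta;p\vdash^a_\rho\Gamma,\neg C$ and $\Theta;p\vdash^b_\rho\Gamma,C$, then $\Theta;p\vdash^{a+b}_\rho\Gamma$.
\end{lemma}
\begin{proof}
We use induction on $b$, for all $\Theta$, $p$ and $\Gamma$. Suppose that $C$ is not principal in the last rule of the second derivation. Weaken the first derivation to match each premise, apply the induction hypothesis, and repeat the rule. The side conditions persist because $b\le a+b$.

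If $C$ is principal in (Ax), use Lemma~\ref{lem:inv}(2). It cannot be principal in (Coll), since $\rk C\ne\Omega$. If it is principal in ($\bigvee$) with index $i$, the induction hypothesis gives $\Theta;p\vdash^{a+b_0}_\rho\Gamma,C_i$ for some $b_0<b$. Since $\pa(i)\subseteq\cH_p(\Theta)$, inversion gives $\Theta;p\vdash^a_\rho\Gamma,\neg C_i$. Now cut on $C_i$.
\end{proof}

\begin{theorem}[Cut elimination]\label{thm:ce}\leavevmode
\begin{enumerate}
\item If $\rho\ne\Omega$ and $\Theta;p\vdash^a_{\rho+1}\Gamma$, then $\Theta;p\vdash^{\omega^a}_\rho\Gamma$.
\item Let $\gamma<\Omega$ and $\gamma\in\cH_p(\Theta)$. In setting \textup{(C)} assume also $\gamma<\lambda$. If $\Theta;p\vdash^a_{\omega^\gamma}\Gamma$, then $\Theta;p\vdash^{\varphi_\gamma(a)}_0\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We use induction on $a$. For a cut of rank $\rho$, apply Reduction to the transformed premises and use $\omega^{a_0}+\omega^{a_1}\le\omega^a$. Every other rule is repeated.

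(2) We use induction on $\gamma$ and side induction on $a$. Only a cut needs an argument. By Lemma~\ref{lem:rank} its rank is $\omega^\ell+n$, where $\ell<\gamma$ and $\ell\in\cH_p(\Theta)$. The side induction hypothesis and one cut give height $b=\max(\varphi_\gamma(a_0),\varphi_\gamma(a_1))+1$ with cut rank $\omega^\ell+n+1$. Applying (1) $n+1$ times, and then the main induction hypothesis, gives a cut-free derivation of height $\varphi_\ell(\omega_{n+1}(b))$. This is below $\varphi_\gamma(a)$.
\end{proof}

Let $A^\beta$ result from $A$ by bounding all unbounded quantifiers by $\ttL_\beta$.

\begin{lemma}[Bounding]
Let $\Delta$ consist of $\Sigma$-sentences. Suppose that $\max(a,\omega)\le\beta<\Omega$ and $\beta\in\cH_p(\Theta)$. If $\Theta;p\vdash^a_\rho\Gamma,\Delta$, then $\Theta;p\vdash^a_\rho\Gamma,\Delta^\beta$.
\end{lemma}
\begin{proof}
We use induction on $a$. The last rule is not (Coll), as $a<\Omega$. If its principal sentence $A$ lies in $\Delta$, apply the induction hypothesis with $\Delta\cup\{A_i\}$, and note that $(A_i)^\beta=(A^\beta)_i$. When $A$ is $\exists x\,F$, we have $|i|<a\le\beta$, so $i$ is also an index of $A^\beta$. In all other cases, apply the induction hypothesis with $\Delta$. Then repeat the rule.
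\end{proof}

\section{Embedding}

In this section we derive the theorems of $\KP$, the statement that $\dot G$ is a branch of $S$, and induction along the order that $\dot G$ describes.

\subsection{The axioms of \texorpdfstring{$\KP$}{KP}}
For a list $\Gamma=A_1,\dots,A_n$, put $\|\Gamma\|=\omega^{\rk A_1}\#\cdots\#\omega^{\rk A_n}$. Write $\Theta\Vdash\Gamma$ if $\Theta;p\vdash^{\|\Gamma\|}_0\Gamma$ for all $p$. We always assume $\pa(\Gamma)\subseteq\cH(\Theta)$, and we omit $\Theta$ when it is clear.

By Lemma~\ref{lem:rank}, $\Vdash$ is closed under weakening and under the following rules:
\begin{itemize}
\item from $\Theta\cup\pa(i)\Vdash\Gamma,A_i$ for all $i$, infer $\Theta\Vdash\Gamma,A$ for conjunctive $A$;
\item from $\Theta\Vdash\Gamma,A_i$ with $\pa(i)\subseteq\cH(\Theta)$, infer $\Theta\Vdash\Gamma,A$ for disjunctive $A$;
\item from $\Theta\Vdash\Gamma,A,B$, infer $\Theta\Vdash\Gamma,A\lor B$.
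\end{itemize}
The condition on the level of a witness holds because $\|\exists x\,F\|\ge\Omega$. Lemma~\ref{lem:wait} also gives $\Vdash P_q,\neg P_q$.

Call a $\Delta_0$-sentence \emph{standard} if it has no literals and all its terms are $\ttL_\omega$ or of the form $\check a$. We interpret these terms as $\HF$ and $a$. A standard sentence $A$ has $\|A\|<\varepsilon_0$.

\begin{lemma}\label{lem:basic}
The following sequents are $\Vdash$-derivable.
\begin{enumerate}
\item $A,\ \neg A$.
\item $\neg(s\dotin t),\ s\in t$ for $s\in\Mem(t)$; and also $t=t$.
\item $r\ne s,\ s\ne t,\ r=t$, with each equation written in either direction.
\item $r\ne s,\ r\notin t,\ s\in t$.
\item $\exists x\,(x\in t\land\neg F(x)),\ \forall x\in t\,F(x)$.
\item $\exists x\in t\,\neg F(x),\ r\notin t,\ \exists x\,(x=r\land F(x))$.
\item Every true standard sentence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) and (7) follow by induction on the rank. In (7), all witnesses have finite level.

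(2) We use induction on $|t|$. Take $s$ as the witness for $s\in t$, and use (1) and $s=s$. The first sequent then gives $t\subseteq t$, and hence $t=t$.

(3) It suffices to derive $r\not\subseteq s,\ s\not\subseteq t,\ r\subseteq t$. We use induction on $|r|\#|s|\#|t|$, and we describe the derivation from the root upwards. Decompose $r\subseteq t$ with index $r'$, and use $r'$ as the witness for $r\not\subseteq s$. Decompose the resulting $r'\notin s$ with index $s'$, and use $s'$ as the witness for $s\not\subseteq t$. Decompose $s'\notin t$ with index $t'$, and use $t'$ as the witness for $r'\in t$. All guards are handled by (1). There remains $s'\ne r',\ t'\ne s',\ t'=r'$, which follows from the induction hypothesis.

(4) Decompose $r\notin t$ with index $t'$, use $t'$ as the witness for $s\in t$, and apply (1) and (3).

(5) Decompose the bounded quantifier with index $s$, use $s$ as the witness, and apply (1) and (2).

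(6) Decompose $r\notin t$ with index $s$, use $s$ as the witness for both existential sentences, and apply (1).
\end{proof}

Call a finite set $\Gamma(\vec x)$ of formulas of set theory \emph{embeddable} if there is $m<\omega$ such that, in settings (A) and (B),
\[
\Theta;p\vdash^{\omega^{\Omega+m}}_{\Omega+m}\Gamma(\vec t)\qquad\text{for all $\alpha$, $p$, $\Theta$ and $\vec t$ with $\pa(\vec t)\subseteq\cH(\Theta)$.}
\]
Note that $m$ does not depend on $\alpha$.

\begin{theorem}\label{thm:emb}
If $\KP\vdash\bigvee\Gamma(\vec x)$, then $\Gamma(\vec x)$ is embeddable.
\end{theorem}
\begin{proof}
If all instances of a sequent are $\Vdash$-derivable, it is embeddable. Consider the Tait calculus for predicate logic without equality, in which formulas that begin with a bounded quantifier are treated as atomic. Its axioms are embeddable by Lemma~\ref{lem:basic}(1). Each of its rules, including cut, preserves embeddability: increase $m$, substitute $\check\varnothing$ for variables absent from the conclusion, and apply the corresponding infinitary rule.

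By Lemma~\ref{lem:basic}(2)--(6), the following are embeddable: the defined relation $=$ is an equivalence relation; $x=y\land x\in z\to y\in z$; and
\begin{gather*}
\forall x\,(x\in z\to F(x))\to\forall x\in z\,F(x),\\
\forall x\in z\,F(x)\land y\in z\to\exists x\,(x=y\land F(x)).
\end{gather*}
These yield Extensionality and the equality axioms for $\in$ in both arguments. By simultaneous induction on $F$, they also yield the equality axioms for $F$ and the equivalence of $\forall x\in z\,F$ with $\forall x\,(x\in z\to F)$. So it remains to treat the other axioms of $\KP$.

Infinity, in the form $\exists z\,[\exists y\in z\,(y=y)\land\forall y\in z\,\exists w\in z\,(y\in w)]$, has the witness $\ttL_\omega$ by Lemma~\ref{lem:basic}(7).

For the next three axioms, let $\gamma$ be the successor of the maximum of $\omega$ and the levels of the parameters. Pairing, $\exists z\,(s\in z\land t\in z)$, and Union, $\exists z\,\forall y\in s\,\forall x\in y\,(x\in z)$, have the witness $\ttL_\gamma$ by Lemma~\ref{lem:basic}(2). For Separation take $z=[x\in\ttL_\gamma:x\in s\land F(x)]$. Then $\forall x\in z\,(x\in s\land F(x))$ follows from Lemma~\ref{lem:basic}(1). To derive $\forall x\in s\,(\neg F(x)\lor x\in z)$, let $r\in\Mem(s)$, use $r$ as the witness for $r\in z$, and apply Lemma~\ref{lem:basic}(1) and (2).

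Collection follows from Lemma~\ref{lem:basic}(1) by (Coll).

For Set Induction, let $N$ be $\exists x\,(\forall y\in x\,F(y)\land\neg F(x))$. Choose $d=\omega^{\Omega+k}$ above all $\|F(t),\neg F(t)\|$. We show by induction on $|t|$ that
\[
\Theta\cup\pa(t);p\vdash^{d+\omega^{|t|+1}}_0N,F(t).
\]
The induction hypothesis gives $N,\forall y\in t\,F(y)$ with height $d+\omega^{|t|}+2$. Combine this with $\neg F(t),F(t)$, and use $t$ as the witness for $N$. This proves the claim. Then ($\bigwedge$) gives $N,\forall x\,F(x)$ with height $d+\Omega$.
\end{proof}

\subsection{The branch}
Let $\St(w)$ be a $\Delta_0$-formula that expresses $w=\HF$, provably in $\KP$. For instance, say that $w$ is transitive, contains $\varnothing$, is closed under $x\cup\{y\}$, and contains for each of its elements a bijection onto a natural number.

Since $D$ is recursive, ``$q\in S$'' is expressed by a $\Delta_0$-formula with parameter $w$. The same holds for the relation $\Lt(q,u,v)$ which says that $u$ precedes $v$ in $L_q$. Let $\Br(w,G)$ be the conjunction of
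\begin{gather*}
\exists q\in G\,(q=q),\qquad \forall q\in G\,(q\in S),\\
\forall q\in G\,\forall q'\in G\,(q\subseteq q'\lor q'\subseteq q),\qquad\forall q\in G\,\exists q'\in G\,(q'\not\subseteq q).
\end{gather*}
For a formula $F(v)$ define
\begin{align*}
u<_Gv&:\equiv\exists q\in G\,\Lt(q,u,v),\\
\Prog_F&:\equiv\forall v\in w\,\bigl(\forall u\in w\,(u<_Gv\to F(u))\to F(v)\bigr),\\
\TI_F&:\equiv\neg\Prog_F\lor\forall v\in w\,F(v).
\end{align*}
In infinitary derivations, $w$ and $G$ stand for $\ttL_\omega$ and $\dot G$.

\begin{lemma}\label{lem:br}
In settings \textup{(A)} and \textup{(B)} we have $\varnothing;p\vdash^{\Omega\cdot2}_0\St\land\Br$ for all $p$.
\end{lemma}
\begin{proof}
True standard sentences are derivable with height $\Omega$. This covers $\St$ and the second conjunct of $\Br$. The first conjunct has the empty shape as a witness, and every $p$ verifies its guard.

For the third conjunct fix $q$ and $q'$. If they are comparable, the matrix is a true standard sentence. Otherwise every sufficiently long $p'$ verifies $\neg P_q$ or $\neg P_{q'}$, and Lemma~\ref{lem:wait} applies.

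For the fourth conjunct fix $q$. At any $p'$ longer than $q$, the shape $\sh p'$ is a witness. So Lemma~\ref{lem:wait} applies again. In each case the height is below $\Omega+\omega\cdot2$.
\end{proof}

\begin{lemma}[Induction along the branch]\label{lem:ti}
Work in setting \textup{(B)} or \textup{(C)}. Suppose that $\pa(F)\cup\{d\}\subseteq\cH(\Theta)$, that $d\ge\varepsilon_0$, and that $d\ge\|F(\check u),\neg F(\check u)\|$ for all $u\in\HF$. Then $\Theta;p\vdash^{d+c_\alpha+\omega\cdot2}_0\TI_F$ for all $p$.
\end{lemma}
\begin{proof}
We prove the following by induction on $x\le\alpha$, for all $p\in T$ and $v\in\HF$. If $x=\alpha$, or if $e_p(v)$ is defined and equal to $x$, then
\[
\Theta;p\vdash^{d+c_x+\omega+5}_0\neg\Prog_F,\ F(\check v).\tag{$*$}
\]
Note that $c_x\in\cH_p(\Theta)$ in both cases. Fix $u\in\HF$ and $q\in S$. We first derive
\[
\neg\Prog_F,\ F(\check u),\ \neg P_q,\ \neg\Lt(\check q,\check u,\check v)
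\]
at $p$ with height $d+c_x+\lh q$. If $\Lt(q,u,v)$ is false, use Lemma~\ref{lem:basic}(7).

Otherwise, by Lemma~\ref{lem:wait}, it suffices to derive this sequent with height $d+c_x$ at each $p'\supseteq p$ with $\lh p'\ge\lh q$. If $p'$ verifies $\neg P_q$, we have an axiom. If not, then $q\subseteq\sh p'$, so $y=e_{p'}(u)$ is defined and $y<e_{p'}(v)\le x$. The induction hypothesis for $y$ and $p'$ gives $\neg\Prog_F,F(\check u)$ with height $d+c_y+\omega+5$. This is below $d+c_x$, because $c_x$ is an $\varepsilon$-number above $c_y$.

Now ($\bigvee$), followed by ($\bigwedge$) over $q$, gives $\neg\Prog_F,\ F(\check u),\ \neg(\check u<_G\check v)$ with height $d+c_x+\omega$. Three more steps give $\neg\Prog_F,\ \forall u\in w\,(u<_G\check v\to F(u))$. Combine this with $\neg F(\check v),F(\check v)$, and use $\check v$ as the witness for $\neg\Prog_F$. This proves $(*)$.

The lemma follows from $(*)$ with $x=\alpha$, by ($\bigwedge$) over $v$ and two applications of ($\bigvee$).
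\end{proof}

\section{Impredicative collapsing theorem}\label{sec:collapse}

In this section we work in setting (A) or (B). The argument is Buchholz's. The additional points are that it commutes with (Ext) and introduces no new supports.

For $\eta=\eta(\Theta)$ and $a<\varepsilon_{\Omega+1}$, put $\hat a=\eta+\omega^{\Omega+a}$. By the definition of $\eta(\Theta)$, we know that $\psi\eta$ is a term and that $\supp\eta\subseteq\supp\Theta$. Also $K(c_x)=\varnothing$ for $x<\alpha$. So if $a\in\cH_p(\Theta)$, then $K(\hat a)\le\eta<\hat a$, and $\psi\hat a$ is a term. Moreover:
\begin{itemize}
\item[(i)] Every $b\in\cH_p(\Theta)$ below $\Omega$ is below $\psi\hat a$. This follows from Lemma~\ref{lem:K}(1).
\item[(ii)] Suppose that $\Theta'\supseteq\Theta$, $\ \eta(\Theta')=\eta$, $\ p'\supseteq p$, and that $a'<a$ lies in $\cH_{p'}(\Theta')$. Then $\psi\hat a'<\psi\hat a$ and $\psi\hat a'\in\cH_{p'}(\Theta'\cup\{\psi\hat a\})$. Indeed, $\hat a'<\hat a$ and $\supp\psi\hat a'\subseteq\supp\eta\cup\supp a'$.
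\end{itemize}

\begin{theorem}[Collapsing]
Let $\Gamma$ consist of $\Sigma$-sentences, and let $a<\varepsilon_{\Omega+1}$. If $\Theta;p\vdash^a_{\Omega+1}\Gamma$, then $\Theta\cup\{\psi\hat a\};p\vdash^{\psi\hat a}_{\psi\hat a}\Gamma$.
\end{theorem}
\begin{proof}
We use induction on $a$, for all $\Theta$, $p$ and $\Gamma$. The case (Ax) is immediate. For (Ext), apply the induction hypothesis to each premise, use (ii), and repeat the rule. We treat ($\bigvee$) in the same way; by (i), the witness has level below $\psi\hat a$. Cuts of rank below $\Omega$ are also treated in this way. The cut sentence is then $\Delta_0$, and its rank lies in $\cH_p(\Theta)$, so it is below $\psi\hat a$ by (i). Three cases remain.

\emph{Case} ($\bigwedge$). The principal sentence is $\Sigma$. So each index $i$ is $0$, $1$, or an element of $\Mem(t)$ for a term $t$ in $\Gamma$. In the last case all elements of $\pa(i)$ are below $|t|$, and $K(|t|)\le\eta$. Lemma~\ref{lem:K}(2) gives $\eta(\Theta\cup\pa(i))=\eta$. So we can apply the induction hypothesis and (ii) to each premise, and repeat the rule.

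\emph{Case} (Coll). Let $\beta=\psi\hat a_0$. The induction hypothesis and Bounding give
\[
\Theta\cup\{\beta\};p\vdash^\beta_\beta\Gamma,\ \forall x\in t\,\exists y\in\ttL_\beta\,F.
\]
By (ii), we can apply ($\bigvee$) with the witness $\ttL_\beta$.

\emph{Case} (Cut) with rank $\Omega$. We may assume that the cut sentence is $C\equiv\exists x\,F$ with $F$ in $\Delta_0$, and that both premises have height $a_0$. Let $\beta=\psi\hat a_0$. The induction hypothesis and Bounding give
\[
\Theta\cup\{\beta\};p\vdash^\beta_\beta\Gamma,C^\beta.
\]
Persistence, applied to the other premise, gives $\Theta\cup\{\beta\};p\vdash^{a_0}_{\Omega+1}\Gamma,\neg C^\beta$. This sequent consists of $\Sigma$-sentences, and $\eta(\Theta\cup\{\beta\})=\hat a_0$. So the induction hypothesis gives
\[
\Theta\cup\{\beta,\beta'\};p\vdash^{\beta'}_{\beta'}\Gamma,\neg C^\beta,\qquad\text{where }\beta'=\psi(\eta+\omega^{\Omega+a_0}\cdot2).
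\]
Both $\beta$ and $\beta'$ are below $\psi\hat a$ and lie in $\cH_p(\Theta\cup\{\psi\hat a\})$. All levels in $C$ are below $\beta$ by (i), so $\rk C^\beta=\beta$. A cut on $C^\beta$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:collapse}
For each $m$ there are $n$ and a term $\beta=\psi\sigma<b_n$ without constants $c_x$, such that the following holds for all $\alpha$. If $\Gamma$ consists of $\Sigma$-sentences and $\varnothing;\langle\rangle\vdash^{\omega^{\Omega+m}}_{\Omega+m}\Gamma$, then $\{\beta\};\langle\rangle\vdash^\beta_\beta\Gamma$.
\end{corollary}
\begin{proof}
We may assume $m\ge1$. Theorem~\ref{thm:ce}(1) lowers the cut rank to $\Omega+1$, at the height $a=\omega_m(\Omega+m)$. Now collapse with $\eta=0$, and take $\beta=\psi(\omega^{\Omega+a})$.
\end{proof}

\section{The proof-theoretic dilators}

In this section we prove the two main theorems. We use the following observation. Suppose that $\KP$ proves that $D$ is a predilator, and argue in $\KP$. If $\St(w)$ and $\Br(w,G)$ hold, then $<_G$ is a linear order $L_G$ on a subset of $\omega$, and $G$ provides an infinite descending sequence in $D(J(L_G))$.

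\subsection{Kripke--Platek set theory}

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
By Proposition~\ref{prop:woV} and Lemma~\ref{lem:sum}, only the second assertion remains. Suppose that $\KP\vdash\Dil(D)$. Then $D$ is a dilator. Write $\TI_z$ for $\TI_F$ with $F(v):\equiv v\in z$. This is a $\Delta_0$-formula, and
\[
\KP\vdash\St\land\Br\to\exists z\,\neg\TI_z .
\]
Indeed, $J$ provably preserves well-foundedness, so the observation and $\Dil(D)$ give a descending sequence $g$ in $L_G$. Then $z=w\setminus\ran g$ is a witness.

Let $\alpha$ be a countable ordinal, and work first in setting (A). Theorem~\ref{thm:emb}, Lemma~\ref{lem:br}, Corollary~\ref{cor:collapse} and Bounding give
\[
\{\beta\};\langle\rangle\vdash^\beta_\beta\exists z\in\ttL_\beta\,\neg\TI_z ,
\]
where $\beta<\lambda_n$, and neither $\beta$ nor $n$ depends on $\alpha$. Put $\lambda=\lambda_n$.

All heights in this derivation are at most $\beta$. All its sentences are $\Delta_0$ with levels at most $\beta$, because the cut sentences have rank below $\beta$. So every ordinal that has to be controlled is below $\lambda$. By induction on the height, the same derivation is valid in setting (C), where we may take $\Theta=\varnothing$.

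From now on we work in setting (C). For each term $z$ of level below $\beta$, Lemma~\ref{lem:ti} applies to $\TI_z$ with $d=\beta$. Hence
\[
\varnothing;\langle\rangle\vdash^{a}_0\forall z\in\ttL_\beta\,\TI_z,\qquad\text{where }a=\beta+c_\alpha+\omega\cdot2+1.
\]
This sentence has rank $\beta$. So a cut derives the empty sequent with height $a+1$ and cut rank $\beta+1\le\omega^{\beta+1}$. Since $\beta+1<\lambda$, Theorem~\ref{thm:ce}(2) removes all cuts.

Lemma~\ref{lem:extract} now gives a rank function $R$ on $T^{D\circ J}(\alpha)$ with $R(p)\in\cH_p(\varnothing)$. The ordinals below $\lambda$ are denoted by terms of $\varphi_\lambda(\alpha+1)$ without atoms. So $R(p)$ is denoted by a term whose atoms are among $c_\alpha$ and the $c_x$ with $x\in\supp p$. In other words, $R(p)\in\sV_n(\alpha)$ and $\supp R(p)\subseteq\supp p$.

As $\alpha$ was arbitrary, $\sV_n$ controls $D\circ J$. By Corollary~\ref{cor:bdd}, $D$ embeds into $\sV_n$.
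\end{proof}

\subsection{Ordinals and bar induction}
To pass from $\BI$ to $\KP$, we use a variant of the standard construction of $\beta$-models by Gandy's basis theorem; see \cite[\S VII.2]{Simpson}.

\begin{lemma}\label{lem:model}
In $\KP$ one can define, uniformly in $Z\subseteq\omega$, a family $M$ of definable subclasses of $\omega$ that contains $Z$ and provably satisfies each axiom of $\BI$.
\end{lemma}
\begin{proof}
Call a node of a tree \emph{ranked} if the subtree above it has an ordinal-valued rank function. By $\Sigma$-Collection, an unranked node has an unranked immediate successor. If the root is ranked, then induction along the tree holds for all formulas.

For functions $\vec Y=Y_0,\dots,Y_{j-1}$ on $\omega$, let $T_e(\vec Y)$ be the tree of all $\tau\in\omega^{<\omega}$ such that the $e$-th machine with oracles $Z,\vec Y$ accepts no initial segment of $\tau$ within $\lh\tau$ steps. Membership of $\tau$ depends only on $\vec Y{\restriction}\lh\tau$. Every tree recursive in $Z,\vec Y$ is contained in some $T_e(\vec Y)$ with the same infinite paths. Let $(e_k,j_k)$ list all pairs of numbers, with $j_k\le k$.

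We define $Z$-recursive trees $U_k\subseteq(\omega^k)^{<\omega}$ and unranked nodes $u_k\in U_k$ of length $k$. We view a node of $U_k$ as $k$ columns of equal length. Let $U_0=(\omega^0)^{<\omega}$ and $u_0=\langle\rangle$. Given $U_k$ and $u_k$, let $U_k^*$ consist of all $(u,\tau)$ such that
\begin{itemize}
\item $u\in U_k$ is comparable with $u_k$, and $\lh\tau=\lh u$;
\item $\tau\in T_{e_k}(\vec y)$, where $\vec y$ are the first $j_k$ columns of $u$.
\end{itemize}
If the root of $U_k^*$ is unranked, let $U_{k+1}=U_k^*$. Otherwise let $U_{k+1}$ consist of the nodes of $U_k$ comparable with $u_k$, each with a column of zeros added. In both cases the root of $U_{k+1}$ is unranked. Let $u_{k+1}$ be its unranked node of length $k+1$ with least code.

Each stage is coded by a number, so induction on $\omega$ shows that this recursion defines a class sequence. Let $Y_i$ be the union of the $i$-th columns of the $u_k$. Then $(Y_0,\dots,Y_{k-1})$ is a path through $U_k$ that extends $u_k$. Let $M$ consist of the classes recursive in $Z$ and finitely many $Y_i$.

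Each tree in $M$ is contained in some $T_{e_k}(Y_0,\dots,Y_{j_k-1})$ with the same paths. If the root of $U^*_k$ is unranked, then $Y_k$ is such a path. Otherwise the map $\tau\mapsto((Y_0,\dots,Y_{k-1}){\restriction}\lh\tau,\tau)$ sends the tree into the ranked tree $U_k^*$. So every tree in $M$ either has a path in $M$ or admits induction for all formulas.

Applied to trees of descending sequences, this dichotomy gives the induction scheme of $\BI$ in $M$. Recursive comprehension and induction on $\omega$ are clear. For an injection $f\in M$, consider the tree of attempts to build $g$ with $g(n)=0$ if $n\notin\ran f$, and $g(n)=m+1$ if $f(m)=n$. It has a definable path, so it does not admit induction for all formulas. Hence its path lies in $M$, and so does $\ran f$. This gives $\ACA_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BI}]
(1)$\Rightarrow$(2). Argue in $\KP$. The models of Lemma~\ref{lem:model} satisfy $\Dil(D)$. In particular $D$ is a predilator, since this statement is arithmetical. Suppose that $D(\alpha)$ has a descending sequence for some ordinal $\alpha$. By enumerating the supports, we obtain an order $X$ on a subset of $\omega$ that embeds into $\alpha$, and a descending sequence $f$ in $D(X)$. Choose $M$ containing $X$ and $f$. Induction along $X$ holds for all formulas, so $X$ is well-founded in $M$. This contradicts $\Dil(D)$ in $M$.

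(2)$\Rightarrow$(3). By soundness, $D$ is a dilator. Let $F(v)$ say that the $<_G$-predecessors of $v$ are isomorphic to an ordinal. Argue in $\KP$ and assume $\St\land\Br$. Then $\Prog_F$ holds by $\Sigma$-Replacement. So $\TI_F$ would imply that $L_G$, and hence $J(L_G)$, is isomorphic to an ordinal. This contradicts (2) and the observation at the start of this section. Thus
\[
\KP\vdash\neg(\St\land\Br)\lor\neg\TI_F .
\]

Let $\alpha$ be a countable ordinal, and work in setting (B). Lemma~\ref{lem:ti} applies to $F$ with $d=\omega^{\Omega+k}$ for a suitable $k$. Together with Theorem~\ref{thm:emb} and Lemma~\ref{lem:br}, two cuts give
\[
\varnothing;\langle\rangle\vdash^{\omega^{\Omega+m}}_{\Omega+m}\varnothing
\]
for some $m$ that does not depend on $\alpha$. Take $\beta<b_n$ from Corollary~\ref{cor:collapse}. Since $\beta=\omega^\beta$, Theorem~\ref{thm:ce}(2) yields $\{\beta\};\langle\rangle\vdash^{\varphi_\beta(\beta)}_0\varnothing$.

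Lemma~\ref{lem:extract} gives a rank function $R$ on $T^{D\circ J}(\alpha)$ with $R(p)\le\varphi_\beta(\beta)<b_n$ and $R(p)\in\cH_p(\{\beta\})$. Since $\supp\beta=\varnothing$, we have $\supp R(p)\subseteq\supp p$. So $\sB_n$ controls $D\circ J$, and $D$ embeds into $\sB_n$ by Corollary~\ref{cor:bdd}.

The assertions about $\sB_n$ are Proposition~\ref{prop:woB}. Lemma~\ref{lem:sum} then gives $|\BI|_{\Pi^1_2}\equiv\sum_n\sB_n\equiv\sB$. Finally, every $D$ as in (2) embeds into $\sB$. If every such $D$ embeds into a dilator $E$, then so does every $\BI$-provable dilator, and hence so does $|\BI|_{\Pi^1_2}\equiv\sB$.
\end{proof}

The theories $\KP$ and $\BI$ have the same proof-theoretic ordinal. Their dilators tell them apart.

\begin{corollary}
For every ordinal $\alpha$, the order type of $|\KP|_{\Pi^1_2}(\alpha)$ is the least value of $\varphi_{\BH}$ above $\alpha$. Moreover, $|\KP|_{\Pi^1_2}$ embeds into $|\BI|_{\Pi^1_2}$, but not conversely.
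\end{corollary}
\begin{proof}
The ordinals $\varphi_{\lambda_n}(\alpha+1)$ are additively principal and strictly increasing in $n$. So $\sV(\alpha)$ is their supremum. This is the least common fixed point above $\alpha$ of the functions $\varphi_\xi$ with $\xi<\BH$, which proves the first claim.

Every $\KP$-provable dilator satisfies condition (2) of Theorem~\ref{thm:BI}, by enumerating supports as in its proof. Hence $|\KP|_{\Pi^1_2}$ embeds into $\sB$. On the other hand, $\sB(\BH)$ exceeds $\BH$ and is closed under $\varphi$. Therefore $\sV(\BH)=\varphi_{\BH}(1)<\sB(\BH)$, and $\sB$ does not embed into $\sV$.
\end{proof}

\end{document}
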